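\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{\bf Definition}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{remark}{\bf Remark}[section]
\newtheorem*{thmA}{\bf Theorem A}
\newtheorem*{thmB}{\bf Theorem B}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rY}{\mathrm{Y}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{On Hahn's problem for arbitrary lowering operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 33C45, 33E05, 05A40}
\keywords{Hahn's problem, lowering operator, functional equation, classical orthogonal polynomials, lattices, delta operators, elliptic functions}

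\begin{abstract}
Among all linear operators that lower the degree of polynomials by one, only two kinds are shown to have a four-parameter family of classical orthogonal polynomials: the divided differences on lattices and the operators that produce associated polynomials. In addition, Hahn's problem is solved for every lowering operator that commutes with translations. One of the resulting families is elliptic.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, $\cP$ is the space of complex polynomials in $z$, $\cP_n$ consists of those of degree at most $n$, and $\cP^*$ is the dual of $\cP$. For $\bu\in\cP^*$, $g\in\cP$ and a linear operator $\mathrm{A}$ on $\cP$, put
$$
\langle g\bu,f\rangle:=\langle\bu,gf\rangle,\qquad \langle \mathrm{A}^*\bu,f\rangle:=\langle\bu,\mathrm{A}f\rangle\qquad(f\in\cP).
$$
We say that $\bu$ is regular if there are monic polynomials $P_n$, with $\deg P_n=n$, such that $\langle\bu,P_nP_m\rangle=0$ exactly when $n\neq m$. These polynomials, or nonzero multiples of them, form an orthogonal polynomial sequence (OPS). They obey a recurrence
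\begin{equation}\label{ttrr}
zP_n=P_{n+1}+B_nP_n+C_nP_{n-1}\qquad(n=0,1,\ldots),
\end{equation}
with $P_{-1}=0$ and $C_n\neq0$ for $n\geq1$.

A linear operator $\rL$ on $\cP$ is a {\it lowering operator} if $\rL1=0$ and $\deg\rL f=\deg f-1$ for nonconstant $f$. A regular functional, or its OPS, is {\it $\rL$-classical} if $(\rL P_{n+1})_{n\geq0}$ is again an OPS. {\it Hahn's problem} for $\rL$ asks for all such functionals. For the derivative $\rD$ it was solved by Hahn \cite{H35}, and Geronimus \cite{G40} gave the answer a form that now reads as follows (see also \cite{M91}).

\begin{thmA}
A regular functional $\bu$ is $\rD$-classical if and only if $\rD^*(\phi\bu)+\psi\bu=0$ for some $\phi\in\cP_2$ and some $\psi$ of degree one.
\end{thmA}

The pairs $(\phi,\psi)$ having a regular solution were found in \cite{MP94}. Hahn himself passed to $q$-differences \cite{H49}, and the theory was later carried over to the lattices of Nikiforov, Suslov and Uvarov \cite{NSU91},
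\begin{equation}\label{lattice}
x(s)=\mathfrak{c}_1q^{-s}+\mathfrak{c}_2q^{s}+\mathfrak{c}_3\quad(q\neq1),\qquad
x(s)=\mathfrak{c}_4s^2+\mathfrak{c}_5s+\mathfrak{c}_6\quad(q=1).
\end{equation}
In the first case $(\mathfrak{c}_1,\mathfrak{c}_2)\neq(0,0)$ and $q\in\CC\setminus\{0\}$ is not a root of unity. With $x_\pm:=x(s\pm\frac12)$, one defines
$$
\rD_xf(x(s)):=\frac{f(x_+)-f(x_-)}{x_+-x_-},\qquad \rS_xf(x(s)):=\frac{f(x_+)+f(x_-)}{2},
$$
and a constant lattice is understood to give $\rD_x=\rD$. The $\rD_x$-classical functionals are the regular solutions of
\begin{equation}\label{GP}
\rD_x^*(\phi\bu)+\rS_x^*(\psi\bu)=0,\qquad(\phi,\psi)\in\cP_2\times\cP_1\setminus\{(0,0)\};
\end{equation}
see \cite{FKM11}. Castillo, Mbouna and Petronilho \cite[Lemma 3.4, Theorems 4.1 and 4.2]{CMP} decided when a solution is regular. Their result involves explicit nonzero linear forms $d_n$ in $(\phi,\psi)$, and the iterates $(\phi^{[n]},\psi^{[n]})$ of an explicit invertible linear map of $\cP_2\times\cP_1$.\footnote{In \cite{CMP} it is assumed that $q>0$. We use only the sufficiency part. It amounts to identities, rational in $q^{1/2}$, for the recurrence coefficients of $P_n$ and of $\rD_xP_{n+1}$, and so it holds for every $q$ allowed here.}

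\begin{thmB}
A nonzero solution $\bu$ of \eqref{GP} is regular if and only if $d_n\neq0$ and $\psi^{[n]}\nmid\phi^{[n]}$ for every $n\geq0$. In that case $\bu$ is $\rD_x$-classical.
\end{thmB}

Since $(\phi,\psi)$ matters only up to a factor, every lattice carries a four-parameter family of classical OPS. Hahn's problem has also been studied for other operators, usually one at a time. Examples are the Dunkl operator \cite{BG07} and, very recently, $\rD(\mathrm{I}-\rD)^{-1}$ \cite{ES26}. Zhedanov \cite{Z14} considered the operators $z^n\mapsto\mu_nz^{n-1}$ and met elliptic functions among the examples. The known theorems that single out the lattices \eqref{lattice} prescribe the shape of the operator in advance: a two-point divided difference in \cite{Ma88}, a second-order difference operator on a grid in \cite{VZ08}. Likewise, the recent solution of the Bochner--Krall problem \cite{CS26} concerns differential operators of finite order.

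This leaves open whether Theorems A and B have analogues for operators of some other shape. We show that, with one elementary exception, they do not. Every lowering operator has a functional equation with four parameters, satisfied by all its classical functionals. By Theorem \ref{main1}, these functionals fill a four-parameter family only if the operator is $\rD_x$ or an operator of association. Nothing is assumed about the operator except linearity and the drop in degree.

Smaller families do exist for other operators. Theorem \ref{main2} finds all of them, and so solves Hahn's problem, for every lowering operator that commutes with translations. Besides the linear lattices, the answer consists of Meixner's polynomials of Sheffer type \cite{Me34}, one Christoffel transform of the Meixner and Charlier polynomials, and an elliptic family. Operators that neither commute with translations nor have a four-parameter family are not classified here.

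Section \ref{prelim} derives the functional equation and the lemmas behind Theorem \ref{main1}. Section \ref{shift} attaches an algebraic curve to a classical functional of an operator commuting with translations. Both theorems are stated and proved in Section \ref{main}. The elliptic family is worked out in Section \ref{example}.

\section{Preliminary results on lowering operators}\label{prelim}

\subsection{The functional equation}
Fix a lowering operator $\rL$ and write $\rL z^n=\mu_nz^{n-1}+\cdots$. Since $\rL$ is onto and its kernel consists of the constants, there is an operator $\rY$ on $\cP$ with
$$
\rL\rY f=z\,\rL f\qquad(f\in\cP).
$$
It is unique up to adding an operator whose values are constants. Note that $\rY1$ is a constant and that
$$
\rY z^n=\nu_nz^{n+1}+\cdots,\qquad \nu_n:=\mu_n/\mu_{n+1}\neq0\qquad(n\geq1).
$$
Put $\nu_0:=0$. If $\langle\bw,1\rangle=0$, then $\rY^*\bw$ is independent of the choice of $\rY$ and also annihilates $1$. The first lemma is the usual duality argument (cf.\ \cite{M91,Z14}).

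\begin{lemma}\label{dual}
Let $\bu$ be $\rL$-classical and let $(\rL P_{n+1})_{n\geq0}$ be orthogonal with respect to $\bv$. There are polynomials $\chi_k$, with $\deg\chi_k=k$, such that
$$
\rL^*(z^{k-1}\bv)=\chi_k\bu,\qquad\langle\bu,\chi_k\rangle=0,\qquad \rY^*(\chi_k\bu)=\chi_{k+1}\bu\qquad(k\geq1).
$$
In particular,
\begin{equation}\label{raise}
\pi\in\cP_k,\quad\langle\bu,\pi\rangle=0\quad\Longrightarrow\quad \rY^*(\pi\bu)\in\cP_{k+1}\bu.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_n:=\rL P_{n+1}$. The functional $\rL^*(Q_n\bv)$ vanishes on $P_m$ exactly when $m\neq n+1$, so it is a nonzero multiple of $P_{n+1}\bu$. Expanding $z^{k-1}$ in the $Q_n$ gives the first two relations. The third follows from $\rY^*\rL^*\bw=\rL^*(z\bw)$. Finally, $\chi_1,\ldots,\chi_k$ span the polynomials $\pi$ allowed in \eqref{raise}.
\end{proof}

Scale $\bv$ so that $\psi:=\chi_1$ is monic, and write $\chi_2=\chi/\epsilon$ with $\chi$ monic. Every $\rL$-classical functional thus satisfies
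\begin{equation}\label{FE}
\langle\bu,\psi\rangle=0,\qquad \epsilon\,\rY^*(\psi\bu)=\chi\bu .
\end{equation}
This takes the place of \eqref{GP}. We regard its {\it data} $(\psi,\chi,\epsilon)$ as a point of $\CC^4$. Let $u_n:=\langle\bu,z^n\rangle$ and normalize $u_0=1$. The first equation gives $u_1$. The second, applied to $z^n$, gives $(1-\epsilon\nu_n)u_{n+2}$ in terms of lower moments. Hence the four parameters determine $\bu$ whenever $\epsilon\nu_n\neq1$ for all $n$.

\begin{definition}
$\rL$ is called full if no nonzero polynomial in four variables vanishes at $(B_0,B_1,C_1,C_2)$ for all $\rL$-classical OPS.
\end{definition}

This is the precise meaning of having a four-parameter family.

\begin{lemma}\label{dense}
If $\rL$ is full, the data of the $\rL$-classical functionals are Zariski dense in $\CC^4$.
\end{lemma}

\begin{proof}
We have $\psi=P_1$ and $\chi_2=\kappa P_2+\kappa'P_1$, where $\kappa=1/\epsilon$. Applying \eqref{FE} to $P_1$ and $P_2$ expresses $\kappa'$ and $\kappa$ rationally in $B_0,B_1,C_1,C_2$. In particular $\kappa=\nu_2+A/C_2$, where $A$ is the coefficient of $P_1$ in $(\rY-\nu_2z)P_2$. Since $P_2=z^2-(B_0+B_1)z+B_0B_1-C_1$, the difference $A-\nu_2C_1$ depends only on $B_0$ and $B_1$. Thus $\kappa$ is not constant.

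Where $\kappa\notin\{0,\nu_1,\nu_2\}$, the data give back $u_1,\ldots,u_4$, and hence $B_0,B_1,C_1,C_2$. The rational map from these four coefficients to the data is therefore birational, and it preserves Zariski density.
\end{proof}

Each moment of the solution of \eqref{FE} is a rational function of the data, and it is regular at $\epsilon=0$. Write $\delta_t$ for evaluation at $t$. Let $\chi=(z-t)(z-t')$, where $t$, $t'$ and the zero of $\psi$ are distinct. At $\epsilon=0$ we have $\chi\bu=0$, so
\begin{equation}\label{eps0}
\spn(\bu,z\bu)=\spn(\delta_t,\delta_{t'}),\qquad \psi\bu\ \text{ is a nonzero multiple of }\ \delta_t-\delta_{t'}.
\end{equation}
If $\rL$ is full, Lemma \ref{dense} shows that an algebraic relation among finitely many moments and the data, valid for all $\rL$-classical functionals, is valid in particular for \eqref{eps0}.

\begin{lemma}\label{five}
Let $\rL$ be full, let $t\neq t'$, and put $\delta:=\delta_t-\delta_{t'}$. Then the functionals
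$$
\rY^{*2}\delta,\qquad z\,\rY^*\delta,\qquad \rY^*\delta,\qquad\delta_t,\qquad\delta_{t'}
$$
are linearly dependent.
\end{lemma}

\begin{proof}
Let $\bu$ be $\rL$-classical. By \eqref{raise}, $\epsilon\rY^{*2}(\psi\bu)=\rY^*(\chi\bu)$ lies in $\cP_3\bu$, which is spanned by $z\chi\bu$, $\chi\bu$, $z\bu$ and $\bu$. By \eqref{FE}, the functionals $\rY^{*2}(\psi\bu)$, $z\rY^*(\psi\bu)$, $\rY^*(\psi\bu)$, $z\bu$, $\bu$ are therefore dependent. This says that certain $5\times5$ minors vanish, so it persists in \eqref{eps0}.
\end{proof}

\subsection{Structure of full operators}
We say that $\rY$ is of {\it finite type} if
$$
\rY f=mf+\sum_i\rho_i\,\langle\bw_i,f\rangle\qquad(f\in\cP)
$$
for finitely many functionals $\bw_i$ and rational functions $m$, $\rho_i$. This does not depend on the choice of $\rY$.

\begin{lemma}\label{conic}
If $\rL$ is full and $\rY$ is not of finite type, there are $\ell\in\cP_1$ and $a\in\cP_2$ such that
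\begin{equation}\label{conic-eq}
z^2\,\rL f-z\,\rL(\ell f)-\rL(af)=0\qquad(f\in\cP).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta_t:=\rY^*\delta_t$. Let $\mathcal{I}$ be the set of polynomials $\ell$ in $z$ of degree at most one, with coefficients in $\CC(t)$, for which
$$
\ell\,\eta_t=m(t)\delta_t+\sum_i\rho_i(t)\bw_i
$$
with finitely many fixed functionals $\bw_i$ and rational $m,\rho_i$. It is a vector space over $\CC(t)$, and $1\notin\mathcal{I}$ by hypothesis. Nor does it contain $z-s$ with $s$ constant, since applying the identity to $(f-f(s))/(z-s)$ would give $1\in\mathcal{I}$. Hence either $\mathcal{I}=0$, or $\mathcal{I}$ is spanned by $z-\theta(t)$ with $\theta$ nonconstant.

By Lemma \ref{five} there is a nontrivial relation $c\,\rY^{*2}\delta-\ell\,\rY^*\delta\in\spn(\delta_t,\delta_{t'})$ whose coefficients are rational in $(t,t')$. Suppose $c=0$. Freezing $t'$ shows that $\ell$ is proportional to $z-\theta(t)$, and freezing $t$ shows that it is proportional to $z-\theta(t')$. This is impossible. So there is a unique $\ell_{t,t'}$, necessarily symmetric in $t$ and $t'$, with
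\begin{equation}\label{rel}
\rY^{*2}(\delta_t-\delta_{t'})-\ell_{t,t'}\,(\eta_t-\eta_{t'})\in\spn(\delta_t,\delta_{t'}).
\end{equation}

\smallskip
{\it Step 1: $\ell_{t,t'}$ does not depend on $t,t'$.} Suppose that it does. Subtracting two instances of \eqref{rel} shows that, for generic fixed $t_2,t_3$, the difference $\ell_{t,t_2}-\ell_{t,t_3}$ is a nonzero element of $\mathcal{I}$. Thus $\theta$ exists, and $g(t):=\ell_{t,t'}(\theta(t))$ is independent of $t'$. By symmetry, the graph of $\ell_{t,t'}$ passes through $(\theta(t),g(t))$ and $(\theta(t'),g(t'))$. Writing $\theta_i:=\theta(t_i)$, we get
$$
\ell_{t_1,t_2}-\ell_{t_1,t_3}=\Delta\cdot(\theta_2-\theta_3)(z-\theta_1),
$$
where $\Delta\not\equiv0$ is a second divided difference, symmetric in $t_1,t_2,t_3$. Adding \eqref{rel} over the pairs $(t_1,t_2)$, $(t_2,t_3)$, $(t_3,t_1)$ gives
$$
\sum_{\rm cyclic}(\theta_2-\theta_3)(z-\theta_1)\,\eta_{t_1}\in\spn(\delta_{t_1},\delta_{t_2},\delta_{t_3}).
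$$
Freeze $t_2$ and $t_3$. For some fixed $\bw_0,\bw_1$ we obtain
$$
(z-\theta(t))\,\eta_t=m(t)\delta_t+\bw_0+\theta(t)\bw_1+\rho_2(t)\delta_{t_2}+\rho_3(t)\delta_{t_3}.
$$
Compare this with the same identity for two other frozen points. The functions $m$ agree, because the $\delta_t$ span an infinite-dimensional space. Applying the difference to a polynomial that vanishes at exactly three of the four frozen points shows that $\rho_2$ and $\rho_3$ are affine functions of $\theta$. So the last two terms can be absorbed in $\bw_0+\theta(t)\bw_1$.

Now add the operator $f\mapsto\langle\bw_1,f\rangle$ to $\rY$, and then subtract a multiple of the identity so that $\rY1=0$. This changes neither the $\nu_n$ nor the failure to be of finite type. With a new $m$ and a functional $\bw$, we reach
\begin{equation}\label{weyl}
\rY(zf)=\theta\,\rY f+mf+\langle\bw,f\rangle\qquad(f\in\cP).
\end{equation}
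Taking $f=1$ shows that $m=\nu_1z^2+\cdots$ is a polynomial. Comparing degrees, $\lambda:=\lim_{z\to\infty}\theta(z)/z$ is finite and $\nu_{n+1}=\lambda\nu_n+\nu_1$.

Suppose $\lambda\neq0$. Then $\nu_n=\nu_1(1+\lambda+\cdots+\lambda^{n-1})$, and since $\nu_n\neq0$, either $\lambda=1$ or $\lambda$ is not a root of unity. In Lemma \ref{five} replace $(t,t')$ by $(Rt,Rt')$, evaluate at $z^n$, and keep the top powers of $R$ in the minors. It follows that the five sequences
$$
\nu_n\nu_{n+1}(t^{n+2}-t'^{\,n+2}),\quad \nu_{n+1}(t^{n+2}-t'^{\,n+2}),\quad \nu_n(t^{n+1}-t'^{\,n+1}),\quad t^n,\quad t'^{\,n}
$$
are dependent. For generic $t,t'$ this is false. Indeed, if $\lambda\neq1$, only the first contains the exponential $(\lambda^2t)^n$. The second and third contain $(\lambda t)^n$ and $(\lambda t')^n$ with coefficient vectors proportional to $(t^2,-t'^{\,2})$ and $(t,-t')$, which are independent. If $\lambda=1$, argue in the same way with $n^2t^n$, $nt^n$ and $nt'^{\,n}$.

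Suppose $\lambda=0$. Then $\theta$ is nonconstant and all its poles are finite. With $w_j:=\langle\bw,z^j\rangle$, relation \eqref{weyl} gives
$$
\theta^{-n}\,\rY z^n=\sum_{j=0}^{n-1}\theta^{-j-1}(mz^j+w_j).
$$
At a pole $s$ of $\theta$ the left side tends to zero $(z-s)$-adically. Hence $m/(z-\theta)=S(\theta)$ in $\CC((z-s))$, where $S(y):=\sum_jw_jy^{-j-1}$. As $y\to\infty$, every root of $\theta(z)=y$ tends to a pole of $\theta$. So $S(y)$ is the mean of $m/(z-\theta)$ over these roots, and is therefore rational. Thus $\bw$ is a finite combination of values and derivatives at points, and the solution of \eqref{weyl} is
$$
\rY f=m\,\frac{f-f(\theta)}{z-\theta}+\Big\langle\bw_y,\frac{f(\theta)-f(y)}{\theta-y}\Big\rangle
=\frac{m}{z-\theta}\,f-\Big\langle\bw_y,\frac{f(y)}{\theta-y}\Big\rangle .
$$
This is of finite type, a contradiction.

\smallskip
{\it Step 2.} Write $\ell:=\ell_{t,t'}$ and $\mathrm{Z}f:=\rY^2f-\rY(\ell f)$. By \eqref{rel} and antisymmetry,
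$$
\mathrm{Z}f(t)-\mathrm{Z}f(t')=a(t,t')f(t)-a(t',t)f(t').
$$
Adding this over three points shows that $a(t,t')=a(t)$ is independent of $t'$. Hence $\mathrm{Z}f-af$ is constant for every $f$, and $f=1$ gives $a\in\cP_2$. Applying $\rL$ yields \eqref{conic-eq}.
\end{proof}

For $\bw\in\cP^*$ with $\langle\bw,1\rangle=1$, the {\it operator of association} is
$$
\mathrm{A}_{\bw}f(z):=\Big\langle\bw_y,\frac{f(z)-f(y)}{z-y}\Big\rangle .
$$
It is the only lowering operator satisfying
\begin{equation}\label{assoc}
\mathrm{A}_{\bw}(zf)=z\,\mathrm{A}_{\bw}f+\langle\bw,f\rangle\qquad(f\in\cP).
\end{equation}
Two lowering operators will be called {\it equivalent} if one is obtained from the other by a nonzero constant factor and an invertible affine substitution in the resulting polynomial. Equivalent operators have the same classical functionals, and their operators $\rY$ are affine functions of each other.

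\begin{lemma}\label{finite}
If $\rL$ is full and $\rY$ is of finite type, then $\rL$ is equivalent to $\mathrm{A}_{\bw}$, where $\bw=\pi\bu$ for some regular $\bu$ and some $\pi$ of degree two.
\end{lemma}

\begin{proof}
Take an $\rL$-classical $\bu$ and choose $\rY$ with $\rY^*\bu=0$. By \eqref{raise}, $\rY P_n$ is orthogonal to $\cP_{n-2}$. Let $p$ be a common denominator of $m$ and the $\rho_i$. Then $p\,\rY P_n-pmP_n$ has bounded degree and is orthogonal to $\cP_{n-c}$ for a fixed $c$, so it vanishes for large $n$. As $P_n$ and $P_{n+1}$ are coprime, $m$ is a polynomial, and its degree is one.

Passing to an equivalent operator and changing the choice of $\rY$, we may assume that
$$
\rY f=zf-\sum_{i=0}^r\rho_i\langle\bw_i,f\rangle,
$$
where the $\bw_i$ are linearly independent and $1,\rho_0,\ldots,\rho_r$ are linearly independent polynomials. The sum is not empty, since $\rY1$ is constant.

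Let $\bu$ be any $\rL$-classical functional. If $\langle\bu,g\rangle=0$, then by \eqref{raise}
\begin{equation}\label{wi}
\sum_i\langle\bu,g\rho_i\rangle\,\bw_i=zg\bu-\rY^*(g\bu)\in\cP\bu .
\end{equation}
Since $\bu$ is regular, the numbers $\langle\bu,g\rho_i\rangle$ can be prescribed at will. So all the $\bw_i$ lie in the free $\cP$-module $\cP\bu$. The module that they generate is therefore $\cP\bw$, with $\bw$ independent of $\bu$, and $\bw=\pi\bu$ for a polynomial $\pi$ depending on $\bu$.

The functionals with $\deg\pi\leq1$ are determined by the two coefficients of $\pi$. We may discard them, as well as those with $\epsilon=1$, and keep a Zariski dense set of data. For the remaining ones, \eqref{wi} with $g=\psi$ reads
$$
\sum_i\langle\bu,\psi\rho_i\rangle\,\bw_i=(z\psi-\chi/\epsilon)\,\bu .
$$
The polynomial on the right has degree two and is divisible by $\pi$. So $\deg\pi=2$ and the left side is a nonzero multiple of $\bw$.

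Change bases so that $\bw_0=\bw$. Then $\langle\bu,\psi\rho_i\rangle=0$ for $i\geq1$ on a dense set of data. By \eqref{eps0}, $\rho_i(t)=\rho_i(t')$ for all $t,t'$, which forces $r=0$. As $\rY1$ is constant, we may normalize $\langle\bw,1\rangle=1$, and then $\rho_0-z$ is constant. Applying $\rL$ gives $z\rL f=\rL(zf)-\mu_1\langle\bw,f\rangle$, so $\rL=\mu_1\mathrm{A}_{\bw}$.
\end{proof}

\section{Operators that commute with translations}\label{shift}

A lowering operator commutes with translations if and only if $\rL=F(\rD)$ for a formal power series $F(y)$ with $F(0)=0\neq F'(0)$. These are the delta operators of \cite{RKO73}. We represent $\bu$ by the formal series $U(y):=\langle\bu,e^{yz}\rangle$, so that $z\bu$ and $\rL^*\bu$ are represented by $U'$ and $FU$. Write $\partial:=d/dy$ and
$$
h:=\frac{F'}{F}=\frac1y+\cdots .
$$
For regular $\bu$ put
$$
\varphi_k:=\frac{k!}{\langle\bu,P_k^2\rangle}\,P_k(\partial)U=y^k+\cdots,\qquad \cM_k:=\spn(\varphi_0,\ldots,\varphi_k).
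$$
Then \eqref{ttrr} becomes
\begin{equation}\label{dphi}
\varphi_k'=k\varphi_{k-1}+B_k\varphi_k+\frac{C_{k+1}}{k+1}\,\varphi_{k+1}\qquad(k\geq0).
\end{equation}

\subsection{A second recurrence}

\begin{lemma}\label{second}
Let $\bu$ be regular and let $\bv$ be represented by $V:=\varphi_1/F$. Then $\bu$ is $\rL$-classical if and only if $\bv$ is regular and $h\varphi_k\in\cM_{k+1}$ for all $k\geq1$. The latter condition means that
\begin{equation}\label{hphi}
h\varphi_k=\varphi_{k-1}+r_k\varphi_k+s_k\varphi_{k+1}\qquad(k\geq1)
\end{equation}
for some numbers $r_k,s_k$.
\end{lemma}

\begin{proof}
Let $\bu$ be $\rL$-classical. By Lemma \ref{dual}, $(\rL P_{n+1})_{n\geq0}$ is orthogonal with respect to $\bv$, and $FV,\ldots,FV^{(k-1)}$ span the elements of $\cM_k$ that vanish at $0$. Since
\begin{equation}\label{FV}
h\cdot FV^{(j)}=(FV^{(j)})'-FV^{(j+1)},
\end{equation}
we get $h\varphi_k\in\cM_{k+1}$. Looking at the order at $y=0$ gives \eqref{hphi}.

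Conversely, \eqref{hphi}, \eqref{FV} and induction give $FV^{(j)}\in\cM_{j+1}$. Hence $\langle\bv,z^j\rL P_{n+1}\rangle=0$ for $j<n$. If $\bv$ is regular, $(\rL P_{n+1})_{n\geq0}$ is its OPS.
\end{proof}

In the rest of this section $\bu$ is $\rL$-classical. By \eqref{dphi} and \eqref{hphi},
\begin{equation}\label{hprime}
h'\varphi_k=(h\varphi_k)'-h\varphi_k'\in\spn(\varphi_{k-2},\ldots,\varphi_{k+2})\qquad(k\geq2).
\end{equation}
Put $g_k:=\varphi_k/U$ and $\nabla:=\partial+U'/U$. Then $g_0$ is constant, and $g_0,\ldots,g_k$ span the same space as $1,\nabla1,\ldots,\nabla^k1$.

\begin{lemma}\label{sk}
If $s_k=0$ for infinitely many $k$, then $h'$ is a polynomial in $h$.
\end{lemma}

\begin{proof}
If $s_k=0$, running \eqref{hphi} downwards gives $\varphi_j\in\CC[h]\varphi_k$ for all $j\leq k$. So all the $g_j$ lie in $\CC(h)$. By \eqref{dphi} and \eqref{hprime}, so do $U'/U$ and $h'$.

Suppose that $h'$ has a pole at a finite value of $h$, and let $m_k$ be the largest pole order of $g_0,\ldots,g_k$ there. By \eqref{hprime}, $m_k\to\infty$. The operator $\nabla=h'\,d/dh+U'/U$ raises every pole order, with at most one exception, by at least two. Hence $m_{k+1}\geq m_k+2$ for all large $k$. But \eqref{hphi} gives $m_{k+1}=m_k$ if $s_k\neq0$, and $m_k\leq m_{k-1}+1$ if $s_k=0$. This is a contradiction.
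\end{proof}

\subsection{The associated curve}

\begin{lemma}\label{curve}
Suppose that $h'$ is not a polynomial in $h$. Then $\CC(h,h')$ contains all the $g_k$ and is the function field of a smooth projective curve $\mathcal{C}$ with the following properties.
\begin{enumerate}
\item[(i)] $\partial$ is a holomorphic vector field on $\mathcal{C}$. The function $h$ has exactly two poles, both simple: the point $O$ given by $y=0$, where $\partial$ does not vanish, and a point $\Omega$.
\item[(ii)] $g_k$ has a pole of order exactly $k$ at $\Omega$.
\item[(iii)] Apart from $\Omega$, the $g_k$ have poles at no more than one point $Z$, and these poles are simple. If $Z$ is present, $\partial$ does not vanish there, and $U'/U$ has a pole at $Z$ with residue $1$ in the variable $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{sk}, $s_k\neq0$ for large $k$. For such $k$, the recurrence \eqref{hphi} can be run in both directions, so
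$$
\mathcal{N}:=\sum_j\CC[h]g_j=\CC[h]g_k+\CC[h]g_{k+1}.
$$
Reducing \eqref{hprime} by means of \eqref{hphi} gives
\begin{equation}\label{matrix}
h'g_k=p_{11}g_k+p_{12}g_{k+1},\qquad h'g_{k+1}=p_{21}g_k+p_{22}g_{k+1},
\end{equation}
with $p_{ij}\in\CC[h]$ and $\deg p_{12}\leq1$. Hence
\begin{equation}\label{quad}
(h'-p_{11})(h'-p_{22})=p_{12}p_{21}.
\end{equation}
So $h'$ is integral over $\CC[h]$. Not being a polynomial in $h$, it is quadratic over $\CC(h)$, and $p_{12}\neq0$. Therefore
$$
\rho_k:=\frac{g_{k+1}}{g_k}=\frac{h'-p_{11}}{p_{12}}
$$
lies in $\CC(h,h')$. The same follows for all the $g_j$ and for $U'/U$. The order in $y$ defines a point $O$, at which $1/h$ is a local parameter with $\partial(1/h)=1+\cdots$. As $h$ has degree two on $\mathcal{C}$, it has one more pole $\Omega$, which is simple.

Let $\mathcal{C}_0:=\mathcal{C}\setminus\{O,\Omega\}$. The module $\mathcal{N}$ is finitely generated, so its poles on $\mathcal{C}_0$ are bounded by a smallest divisor $\mathcal{Z}\geq0$. By \eqref{matrix}, $\mathcal{N}$ is stable under $h'$ and $\nabla$. Hence the ring $\mathcal{R}:=\{g:g\mathcal{N}\subset\mathcal{N}\}$ contains $\CC[h,h']$, is stable under $\partial$, and consists of functions regular on $\mathcal{C}_0$. At each point of $\mathcal{C}_0$ it contains functions of every sufficiently large order. If $\partial$ had a pole of order $e\geq1$ there, it would lower every nonzero order by $e+1$. Starting from an order congruent to $1$ modulo $e+1$, we would reach a pole inside $\mathcal{R}$. So $\partial$ is holomorphic on $\mathcal{C}_0$.

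We turn to $\Omega$. If $1/\rho_k$ had a pole there for all large $k$, the $g_k$ would have zeros of unbounded order at $\Omega$ and poles bounded by $\mathcal{Z}$, which is impossible. Once $1/\rho_{k-1}$ is regular at $\Omega$, the relation $s_k\rho_k=h-r_k-1/\rho_{k-1}$ shows that $\rho_k$ has a simple pole there. So this holds for all large $k$. By \eqref{dphi}, $\varphi_k'/\varphi_k$ then has a simple pole at $\Omega$, and consequently $\rho_k'/\rho_k$ has at most a simple pole. As $1/\rho_k$ is a local parameter, $\partial$ is holomorphic at $\Omega$. This proves (i).

It follows that $U'/U=\varphi_k'/\varphi_k-g_k'/g_k$ has at most a simple pole at $\Omega$, so $\nabla$ raises pole orders there by at most one. If $\nabla$ failed to raise the order of one function of exact order $k$, it would preserve the set of all functions of order at most $k$. Since the pole orders of the $g_k$ are unbounded, (ii) follows by induction.

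By (ii), the divisor of $g_k$ is $kO-k\Omega+\mathcal{Z}_k-\mathcal{Z}$, where $\mathcal{Z}_k\geq0$ lies in $\mathcal{C}_0$ and $\deg\mathcal{Z}_k=\deg\mathcal{Z}$. For large $k$ the divisors $\mathcal{Z}_k$ and $\mathcal{Z}_{k+1}$ are disjoint, because $g_k$ and $g_{k+1}$ generate $\mathcal{N}$. So $\mathcal{Z}_k$ is the polar divisor of $(h'-p_{11})/p_{12}$ on $\mathcal{C}_0$. If $p_{12}$ is constant, this divisor is zero. Otherwise $p_{12}$ has two zeros on $\mathcal{C}_0$, counted with multiplicity. By \eqref{quad} the norm of $h'-p_{11}$ is $-p_{12}p_{21}$, so $h'-p_{11}$ vanishes at one of them. In both cases $\deg\mathcal{Z}\leq1$.

Suppose that $\mathcal{Z}$ is a point $Z$. Then $g:=U'/U\in\mathcal{N}$ has a pole at $Z$, since otherwise no $\nabla^k1$ would have one. Both $g$ and $\nabla g=g'+g^2$ have at most simple poles there. This gives the rest of (iii).
\end{proof}

\section{Main results: classification theorems}\label{main}

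\subsection{Arbitrary lowering operators}

\begin{theorem}\label{main1}
A lowering operator is full if and only if it is equivalent to one of the following:
\begin{enumerate}
\item[(i)] the operator $\rD_x$ on a lattice \eqref{lattice};
\item[(ii)] an operator of association $\mathrm{A}_{\bw}$, where $\bw=\pi\bu$ for some regular $\bu$ and some $\pi$ of degree two.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rL$ be full. If $\rY$ is of finite type, Lemma \ref{finite} gives (ii). Otherwise \eqref{conic-eq} holds, and we identify the lattice as in \cite{Ma88}. Write $\ell=\ell_1z+\cdots$ and $a=a_2z^2+\cdots$. Leading coefficients give
$$
\mu_n=\ell_1\mu_{n+1}+a_2\mu_{n+2}\qquad(n\geq0),\qquad\mu_0=0.
$$
If $a_2=0$, then $\ell_1=0$ and so $\mu_1=0$, which is false. Hence $a_2\neq0$.

Passing to an equivalent operator replaces $z$ by $cz+c'$ in the factors that stand outside $\rL$ in \eqref{conic-eq}. Choose $c^2=-a_2$, with a sign for which the number $\alpha$ below is not $-1$. A suitable $c'$ then brings the identity to the form
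\begin{equation}\label{symconic}
\rL(z^2f)-2(\alpha z+\beta)\,\rL(zf)+(z^2-2\beta z+\gamma)\,\rL f=0 .
\end{equation}
Write $2\alpha=q^{1/2}+q^{-1/2}$. For $q\neq1$ we find $\mu_n/\mu_1=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$, so $q$ is not a root of unity.

On the lattice \eqref{lattice} one has $x_++x_-=2(\alpha x+\beta)$ and $x_+x_-=x^2-2\beta x+\gamma$, where
\begin{align*}
\beta&=(1-\alpha)\mathfrak{c}_3, &\gamma&=\beta^2-(\alpha^2-1)(\mathfrak{c}_3^2-4\mathfrak{c}_1\mathfrak{c}_2) &&(q\neq1),\\
\beta&=\mathfrak{c}_4/4, &\gamma&=\beta^2+\mathfrak{c}_4\mathfrak{c}_6-\mathfrak{c}_5^2/4 &&(q=1).
\end{align*}
Every pair $(\beta,\gamma)$ arises in this way, and the corresponding $\rD_x$ satisfies \eqref{symconic}. That identity determines a lowering operator from its value at $z$. Hence $\rL=\mu_1\rD_x$.

Conversely, consider $\rD_x$ and take $\psi$ monic in \eqref{GP}. By Theorem B, every pair $(\phi,\psi)$ outside a countable union of hypersurfaces of $\CC^4$ belongs to a $\rD_x$-classical functional. The pair is a rational function of $B_0,B_1,C_1,C_2$. Indeed, $\psi=P_1$, and applying \eqref{GP} to $z,z^2,z^3$ expresses $\phi\bu$ on $\cP_2$ through $u_0,\ldots,u_4$. So these four coefficients satisfy no polynomial relation.

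Finally, consider (ii). The solutions of $\pi\bu=\bw$, with $\pi$ monic of degree two, are parametrized polynomially by $(\pi,u_0,u_1)\in\CC^4$. One of them is regular, so all are regular outside a countable union of hypersurfaces. For a regular one, \eqref{assoc} gives
$$
z\,\mathrm{A}_{\bw}P_n=\mathrm{A}_{\bw}P_{n+1}+B_n\mathrm{A}_{\bw}P_n+C_n\mathrm{A}_{\bw}P_{n-1}-\langle\bw,P_n\rangle .
$$
Here $\langle\bw,P_n\rangle=0$ for $n\geq3$, and $\langle\bw,P_2\rangle=C_1C_2u_0$. By Favard's theorem, $\bu$ is $\mathrm{A}_{\bw}$-classical unless $C_1u_0=1$, which excludes one more hypersurface. The equations $\langle\bu,z^j\pi\rangle=\langle\bw,z^j\rangle$, $j=0,1,2$, express $u_0\pi$, and hence all four parameters, rationally in $B_0,B_1,C_1,C_2$. So $\mathrm{A}_{\bw}$ is full.
\end{proof}

\subsection{Operators that commute with translations}
The property of being $F(\rD)$-classical is preserved if $F$ or $U$ is multiplied by $ce^{c'y}$, or if $y$ is replaced by $cy$ in both, where $c\neq0$. These operations correspond to constant factors and affine changes of variable. For $c\neq-1$ put
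$$
W_c(y):=(1+ce^y)^{1/c},\qquad W_0(y):=\exp(e^y).
$$
The symbol $[y]$ stands for the Weierstrass function $\sigma(y)$ with some periods, for $\sinh y$, or for $y$.

\begin{theorem}\label{main2}
Let $\rL=F(\rD)$ be a lowering operator and let $\bu$ be a regular functional represented by $U$. Then $\bu$ is $\rL$-classical if and only if the functional represented by $\varphi_1/F$ is regular and, up to the operations above, one of the following holds for some constants.
\begin{enumerate}
\item[(a)] $F=y$ or $F=e^{y/2}-e^{-y/2}$, and $\bu$ satisfies \eqref{GP} on the constant lattice or on the lattice $x(s)=s$, respectively.
\item[(b)] $F=F_0W^{\gamma}$ and $U=W^{\beta}$, where $(F_0,W)$ is one of
$$
(y,\ e^{y^2}),\qquad(y,\ 1-y),\qquad(e^y-1,\ W_c).
$$
\item[(c)] $F=\dfrac{[y]}{[y+a]}$ and $U=\dfrac{[y+a+b]}{[y+a]}$, where $[a]\neq0$.
\item[(d)] $F=(e^y-1)W_c$ and $U=(1-\beta e^y)W_c^{\beta}$.
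\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bu$ be $\rL$-classical. Suppose first that $h'$ is a polynomial in $h$. The behaviour at $y=0$ gives $h'=-h^2+c_1h+c_0$, that is, $F''=c_1F'+c_0F$. This leads to the operators in (a), for which Hahn's property is equivalent to \eqref{GP}.

Otherwise Lemma \ref{curve} applies. The curve $\mathcal{C}$ carries a nonzero holomorphic vector field, so its genus is at most one, and $y$ is the time along the flow starting at $O$. By \eqref{dphi}, $U'/U$ is an affine function of $g_1$. It has a simple pole at $\Omega$, and no other pole except $Z$.

If the genus is one, $Z$ must be present. Let $\Omega$ be $y=-a$ and $Z$ be $y=-a-b$. The elliptic functions $h$ and $U'/U$ have residue $1$ at $O$ and at $Z$, respectively, and hence residue $-1$ at $\Omega$. This is (c) with $[y]=\sigma(y)$.

Let the genus be zero. Either $\partial$ has a double zero and $y$ is a global coordinate, or it has two simple zeros and, after rescaling, $t=e^y$ is a global coordinate. Rescaling $y$ or changing its sign, we can choose $(F_0,W)$ from (b) so that $O$ is the only pole of $F_0'/F_0$ and $\Omega$ is the only pole of $W'/W$. Then $F=F_0W^\gamma$ up to the allowed factors. If $Z$ is absent, $U'/U$ is an affine function of $W'/W$, and we have (b).

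Suppose that $Z$ is present. Let $\xi$ be a function with divisor $Z-\Omega$, and write $U=\xi U_0$. Then $g:=U_0'/U_0$ has at most a simple pole at $\Omega$ and no other pole. By Lemma \ref{curve}, $\xi g_k$ is a polynomial in $\xi$ of degree $k+1$, and these polynomials have no common zero. They span a hyperplane $\ker\eta$ of $\CC[\xi]$, where $\eta$ is not a multiple of an evaluation at one point.

By \eqref{dphi}, the hyperplane is stable under $\partial+g$, so
\begin{equation}\label{eigen}
\eta\circ(\partial+g)=\lambda\eta
\end{equation}
for some $\lambda$. Let $J$ be the ideal of $O$ in $\CC[\xi]$. Multiplication by $h$ maps $J$ into $\CC[\xi]$ and, by \eqref{hphi}, maps $J\cap\ker\eta$ into $\ker\eta$. So $\eta$ vanishes on $(h-\lambda')J$ for some $\lambda'$. This is the ideal of the fibre $h=\lambda'$, a divisor of degree two. Thus $\eta$ involves either the values at two distinct points of the fibre, or the first derivative at a double point of it. By \eqref{eigen}, $\partial$ vanishes at these points. There are three possibilities.

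\smallskip
{\it Two points.} They are $t=0$ and $t=\infty$. By \eqref{eigen}, $g$ takes the same value at both. Having degree at most one, it is constant. Also $h$ takes the same value at both points, so its residues at $O$ and $\Omega$ are opposite. After rescaling $y$, this is (c) with $[y]=\sinh y$.

{\it A double point at a double zero of $\partial$.} The point is $y=\infty$, where $\partial$ annihilates first jets. By \eqref{eigen}, $dg$ vanishes there, so $g$ is constant. Since $dh$ also vanishes there, the residues of $h$ at $O$ and $\Omega$ are opposite. This is (c) with $[y]=y$.

{\it A double point at a simple zero of $\partial$.} We may take the point to be $t=0$, so that $W=W_c=1+t+\cdots$. Up to the allowed factors, $U_0$ is a power series in $t$ with nonzero constant term, and $U=(1-\beta't)W_c^\beta$ for some $\beta,\beta'$. By \eqref{eigen}, $\eta(p)$ is proportional to the coefficient of $t$ in $U_0p$. Since $\eta(\xi)=0$, we get $\beta'=\beta$. Since $dh/dt$ vanishes at $t=0$, we get $\gamma=1$. This is (d).

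\smallskip
For the converse, case (a) is Theorem B. In the other cases, by Lemma \ref{second}, it is enough to check that $h\varphi_k\in\cM_{k+1}$ for $k\geq1$.

In case (b) put $g:=W'/W$. Then $g'$ is a polynomial in $g$ of degree at most two. Counting dimensions, $\cM_k=\{p(g)U:p\in\cP_k\}$. Now $h=F_0'/F_0+\gamma g$, and $F_0'/F_0$ is a M\"obius function of $g$ with its pole at $g(0)$. The claim follows.

In case (d), consider the functions $W_c^\beta(1+ct)^{-k}p(t)$ with $p\in\cP_{k+1}$ whose expansion at $t=0$ has no linear term. They form a space of dimension $k+1$, which $\partial=t\,d/dt$ maps into the next such space. So this space is $\cM_k$. The claim follows from
$$
h=\frac{(1+c)\,t^2}{(t-1)(1+ct)} .
$$
Case (c) is verified in the proof of Proposition \ref{ell} below.
\end{proof}

\begin{remark}\rm
The functionals in (b) are those of Meixner's class \cite{Me34}: Hermite, Laguerre, Charlier and Meixner (or Meixner--Pollaczek). In (d), $U=-(\partial-1)W_c^{\beta+c}$, so $\bu$ is proportional to $z-1$ times a Meixner or Charlier functional. Christoffel transforms of this kind are known to have higher-order difference equations \cite{DI15}.
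\end{remark}

\begin{remark}\rm
For fixed $F$, each of (b), (c) and (d) depends on two parameters, one of them a translation. Thus Theorem \ref{main1} would be false with two parameters in place of four. We have not determined the operators that have exactly three.
\end{remark}

\section{An example: the elliptic family}\label{example}

We close with the regularity conditions, the recurrence coefficients and the Rodrigues formula in case (c). Fix $a$ with $[a]\neq0$. Let $\rL=F(\rD)$ with $F=[y]/[y+a]$, and let $\bu_b$ be represented by $U=[y+a+b]/[y+a]$. Write $\zeta(y):=[y]'/[y]$.

\begin{proposition}\label{ell}
The functional $\bu_b$ is regular if and only if $[na+b]\neq0$ for all $n\geq0$. In that case its monic OPS $P_n(\cdot\,;b)$ satisfies \eqref{ttrr} with
\begin{align*}
B_n&=(n+1)\,\zeta\big((n+1)a+b\big)-n\,\zeta(na+b)-(2n+1)\,\zeta(a),\\
C_n&=n^2\,\frac{[(n-1)a+b]\,[(n+1)a+b]}{[a]^2\,[na+b]^2}.
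\end{align*}
Moreover, for $n\geq0$,
$$
\rL P_{n+1}(\cdot\,;b)=\frac{n+1}{[a]}\,P_n(\cdot\,;b+a),\qquad
P_n(\cdot\,;b)\,\bu_b=\frac{n!\,[b]}{[a]^n\,[na+b]}\,(\rL^*)^n\bu_{b+na}.
$$
\end{proposition}

\begin{proof}
Assume that all the $[na+b]$ are nonzero, and define
$$
\varphi_k:=\frac{[a]^{k+1}}{[(k+1)a+b]}\;\frac{[y]^k\,[y+(k+1)a+b]}{[y+a]^{k+1}}=y^k+\cdots .
$$
Let $[y]=\sigma(y)$. The quotients $\varphi_0/U,\ldots,\varphi_k/U$ are linearly independent elliptic functions, with poles of order at most $k$ at $-a$ and at most one at $-a-b$. They are therefore a basis of the space of all such functions. It follows that $\varphi_k'$ and, for $k\geq1$, $h\varphi_k$ are combinations of $\varphi_{k-1},\varphi_k,\varphi_{k+1}$. This gives \eqref{hphi} and a relation of the form \eqref{dphi}. In the latter, the coefficient of $y^k$ yields $B_k$, and the leading term at $y=-a$ yields $C_{k+1}$. The cases $[y]=\sinh y$ and $[y]=y$ follow by letting periods tend to infinity, since replacing $[y]$ by $e^{cy^2}[y]$ amounts only to translations.

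Define $P_n$ by \eqref{ttrr} with these coefficients. By \eqref{dphi},
$$
P_n(\partial)U=\frac{C_1\cdots C_n}{n!}\,U(0)\,\varphi_n ,
$$
which vanishes at $y=0$ for $n\geq1$. By Favard's theorem, $\bu_b$ is regular with OPS $(P_n)_{n\geq0}$. Inserting the values of the $C_j$ turns the last identity into the Rodrigues formula. Since $\varphi_1/F$ represents a multiple of $\bu_{b+a}$, which is regular, Lemma \ref{second} gives the formula for $\rL P_{n+1}$.

Finally, the values of the $C_j$ give
$$
\det\big(u_{i+j}\big)_{i,j=0}^{n-1}=\frac{[na+b]\,[b]^{n-1}}{[a]^{n^2}}\prod_{j=0}^{n-1}(j!)^2\qquad(n\geq1).
$$
By continuity this holds for every $b$, so the stated conditions are also necessary.
\end{proof}

The polynomials themselves are not new. Vinet and Zhedanov \cite{VZ09} obtained them, with these recurrence coefficients, from elliptic solutions of the Toda chain, and they extend polynomials of Stieltjes and Carlitz \cite{C60}. The Hankel determinant above is a confluent case of Frobenius' determinant. For $[y]=y$ the operator is, up to scaling, the one studied in \cite{ES26}. Theorem \ref{main2} and Proposition \ref{ell} show that these polynomials are classical in Hahn's sense, to all orders, and that for $[y]=\sigma(y)$ their operator has no other classical OPS up to translation.

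\end{document}
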